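\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of existence and uniqueness for the M\'ezard-Parisi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salez (Electronic Communications in Probability, 2015) proved that the cavity equation of the random assignment problem in pseudo-dimension $d>1$ has exactly one solution, and that this solution is the limit of W\"astlund's truncated solutions. We give a simpler proof. Uniqueness, with or without truncation, follows from computing in two ways a single expectation built from the maximum and the minimum of two solutions. The argument also covers $d=1$ and, for non-increasing solutions, $0<d<1$.
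\end{abstract}

\section{Introduction}

Give the edges of the complete bipartite graph $K_{n,n}$ independent non-negative costs $X_{i,j}$, with a common law such that $\PP(X_{i,j}\le x)\sim x^d$ as $x\to0^+$. The exponent $d>0$ is called the \emph{pseudo-dimension}. The \emph{random assignment problem} concerns the cost of the cheapest perfect matching,
\[
M_n:=\min_{\sigma\in\mathfrak S_n}\sum_{i=1}^n X_{i,\sigma(i)}.
\]
A replica computation led M\'ezard and Parisi \cite{MePa85} to predict that
\begin{equation}\label{prediction}
\frac{M_n}{n^{1-1/d}}\ \xrightarrow[n\to\infty]{\PP}\ -d\int_\R f(x)\ln f(x)\dd x,
\end{equation}
with $f\colon\R\to[0,1]$ determined by the \emph{cavity equation}
\begin{equation}\label{cavity}
f(x)=\exp\left(-\int_{-x}^{\infty}d(x+y)^{d-1}f(y)\dd y\right).
\end{equation}
For $d=1$ the solution is $1/(1+e^x)$, and Aldous \cite{Al92,Al01} confirmed the predicted value $\pi^2/6$. Uniqueness for general $d$ was raised in \cite[Open Problem 63]{AlBa05}. For $d\ge1$ and $0<\lambda<\infty$, W\"astlund \cite{Wa12} showed that the truncated equation
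\begin{equation}\label{truncated}
f_\lambda(x)=\exp\left(-\int_{-x}^{\lambda}d(x+y)^{d-1}f_\lambda(y)\dd y\right)
\end{equation}
has exactly one solution $f_\lambda\colon[-\lambda,\lambda]\to[0,1]$, and that
\begin{equation}\label{wastlund}
\frac{M_n}{n^{1-1/d}}\ \xrightarrow[n\to\infty]{\PP}\ \lim_{\lambda\to\infty}-d\int_{-\lambda}^\lambda f_\lambda(x)\ln f_\lambda(x)\dd x.
\end{equation}
The passage from \eqref{wastlund} to \eqref{prediction} is the following theorem, which Salez \cite{Sa15} proved for $d>1$. Our aim is to give it a simpler proof.

\begin{theorem}\label{th:main}
Let $d\ge1$. Equation \eqref{cavity} has exactly one solution $f\colon\R\to[0,1]$. As $\lambda\to\infty$, we have $f_\lambda(x)\to f(x)$ for every $x\in\R$, and
\[
\int_{-\lambda}^\lambda f_\lambda(x)\ln f_\lambda(x)\dd x\ \longrightarrow\ \int_\R f(x)\ln f(x)\dd x.
\]
In particular, the right-hand sides of \eqref{prediction} and \eqref{wastlund} are equal.
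\end{theorem}

The main difficulty is uniqueness. In \cite{Sa15} it is obtained by sliding. An analysis at infinity traps one solution between two translates of another, and a second argument shows that no positive translation can be the smallest one with this property. We replace both steps by one application of Tonelli's theorem. If $f\ne g$ solve \eqref{cavity}, take independent random variables $U,V$ with tail functions $\max(f,g)$ and $\min(f,g)$. Conditioning on $U$ gives $\EE(U+V)_+^d\le1$, whereas conditioning on $V$ gives $\EE(U+V)_+^d>1$.

The same computation gives uniqueness for \eqref{truncated}, and the whole proof needs only one uniform estimate. Apart from basic measure theory, we use only the theorems of Helly, Arzel\`a-Ascoli and Schauder. The last two serve only to show that $f_\lambda$ exists. The attractivity of $f_\lambda$ under iteration, proved in \cite{Wa12,Sa15}, is not part of Theorem \ref{th:main} and is neither used nor reproved.

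\paragraph{Remark 1.}
Lemma \ref{lm:tail} and the compactness argument of Section \ref{sec:limit} are shortened versions of \cite[Section 3]{Sa15}. The idea of exploiting the symmetry of the kernel also comes from that paper: in \cite[Section 2]{Sa15} it is applied to the extremal $2$-cycle of the truncated equation. Kang and Liu \cite[Section 5]{KaLi26} use a probabilistic form of this idea for $2$-cycles on Galton-Watson trees. Shkrob \cite[Section 4.4]{Sh26} proves uniqueness for the positive-temperature analogue of \eqref{cavity} by constructing an invariant coupling of two solutions and exchanging the ends of an edge. For \eqref{cavity} one cannot hope to rule out $2$-cycles, since $f(\cdot+t)$ and $f(\cdot-t)$ form one for every $t$. Our contribution is to apply the symmetry to $\max(f,g)$ and $\min(f,g)$ instead. These satisfy the relations of a $2$-cycle as \emph{inequalities}, and the symmetry leaves no room for either to be strict.

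\paragraph{Remark 2.}
Salez \cite[Remark 1]{Sa15} asked whether his theorem extends to $0<d<1$, a range in which Larsson \cite{La14} has treated the truncated problem. Section \ref{sec:small} shows that it does for non-increasing solutions, that is, for those which describe a probability law. That section plays no part in the proof of Theorem \ref{th:main}.

\paragraph{}
Section \ref{sec:cutoff} puts \eqref{cavity} and \eqref{truncated} in a common form and bounds their solutions. Section \ref{sec:limit} identifies the limit points as $\lambda\to\infty$. Section \ref{sec:unique} proves uniqueness and deduces Theorem \ref{th:main}.

\section{The cavity equation with a cutoff $(\lambda\le\infty)$}\label{sec:cutoff}

Fix $d\ge1$. For a measurable function $h\colon\R\to[0,1]$, set
\[
Lh(x):=\int_{-x}^\infty d(x+y)^{d-1}h(y)\dd y\ \in[0,\infty].
\]
This quantity is non-decreasing in $h$ and, because $d\ge1$, in $x$. For $0<\lambda\le\infty$, let $I_\lambda:=\{x\in\R\colon x\le\lambda\}$, and call $f\colon\R\to[0,1]$ a \emph{$\lambda$-solution} if
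\begin{equation}\label{solution}
f=e^{-Lf}\ \text{ on }I_\lambda,\qquad f=0\ \text{ outside }I_\lambda.
\end{equation}
The $\infty$-solutions are the solutions of \eqref{cavity}. For finite $\lambda$, the $\lambda$-solutions are the solutions of \eqref{truncated}, extended by $1$ to the left of $-\lambda$ and by $0$ to the right of $\lambda$.

\begin{proposition}\label{pr:exist}
For every $0<\lambda<\infty$, there is a $\lambda$-solution.
\end{proposition}

\begin{proof}
The right-hand side of \eqref{truncated} defines a map $T$ from the closed convex set of continuous functions $[-\lambda,\lambda]\to[0,1]$ to itself, and $T$ is continuous for the uniform norm. Its image is equicontinuous, since $|Th(x)-Th(x')|\le|(x+\lambda)^d-(x'+\lambda)^d|$, and hence relatively compact. Schauder's theorem provides a fixed point.
\end{proof}

Call $h\colon\R\to[0,1]$ a \emph{$\lambda$-tail} if it is non-increasing with limits $h(-\infty)=1$ and $h(\infty)=0$, its restriction to $I_\lambda$ is positive and continuous, and it vanishes outside $I_\lambda$.

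\begin{lemma}\label{lm:tail}
For $0<\lambda\le\infty$, every $\lambda$-solution $f$ is a $\lambda$-tail and satisfies
\[
f(x)\ \le\ b(x):=\exp\left(-x_+^d/e\right),\qquad x\in\R.
\]
\end{lemma}

\begin{proof}
By \eqref{solution}, $f$ is non-increasing. Let $p:=f(0)$ and $x\ge0$. Splitting the integral at $y=0$ gives $Lf(x)\ge px^d+Lf(0)$, so $f(x)\le pe^{-px^d}$. It follows that
\[
Lf(0)\ \le\ \int_0^\infty d\,y^{d-1}pe^{-py^d}\dd y\ \le\ 1.
\]
Thus $p\ge1/e$, and $f\le b$. By dominated convergence, $Lf$ is therefore finite and continuous, and tends to $0$ at $-\infty$. So $f$ is a $\lambda$-tail.
\end{proof}

\section{Limit points of solutions $(\lambda\to\infty)$}\label{sec:limit}

The bound $b$ is enough to pass to the limit both in the equation and in the cost. We use the convention $0\ln0=0$.

\begin{proposition}\label{pr:limit}
Let $\lambda_n\to\infty$, and let $f_n$ be a $\lambda_n$-solution. Along a subsequence, $f_n$ converges pointwise to an $\infty$-solution $f$, and $\int_\R f_n\ln f_n\to\int_\R f\ln f$.
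\end{proposition}

\begin{proof}
The $f_n$ are monotone and uniformly bounded, so Helly's theorem gives a subsequence converging pointwise to some $f$. As $f_n\le b$, dominated convergence gives $Lf_n\to Lf$ pointwise, and so $f=e^{-Lf}$. Next,
\[
0\ \le\ -f_n\ln f_n\ =\ f_n\,Lf_n\ \le\ b\,Lb.
\]
By the symmetry between $x$ and $y$, and since $b\le1$,
\[
\int_\R b\,Lb=2\int_0^\infty\!\!\int_{-x}^x d(x+y)^{d-1}b(x)b(y)\dd y\dd x\le2\int_0^\infty(2x)^db(x)\dd x<\infty.
\]
Dominated convergence now gives the last assertion.
\end{proof}

\section{Uniqueness of the solution $(\lambda\le\infty)$}\label{sec:unique}

Every $\lambda$-tail can be written $h(x)=\PP(H\ge x)$ for a random variable $H$ with values in $I_\lambda$. We need two standard formulas:
\begin{equation}\label{formulas}
Lh(x)=\EE(x+H)_+^d,\qquad\qquad \EE[-\ln h(H)]=1-h(\lambda).
\end{equation}
The first is Tonelli's theorem. For the second, note that $h(H)\ge h(\lambda)$, and that $\PP(h(H)\le w)=w$ for $h(\lambda)\le w\le1$ because $h$ is continuous on $I_\lambda$. Hence $\EE[-\ln h(H)]=\int_0^1\PP(h(H)\le w)\,w^{-1}\dd w=1-h(\lambda)$.

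\begin{proposition}\label{pr:unique}
For every $0<\lambda\le\infty$, there is at most one $\lambda$-solution.
\end{proposition}

\begin{proof}
Suppose that $f\neq g$ are $\lambda$-solutions. By Lemma \ref{lm:tail},
\[
u:=\max(f,g)\qquad\text{and}\qquad v:=\min(f,g)
\]
are $\lambda$-tails. Let $U$ and $V$ be independent random variables with these tails. Since $L$ preserves order, we have on $I_\lambda$
\begin{align}
Lu&\ \ge\ \max(Lf,Lg)\ =\ -\ln v,\label{upper}\\
Lv&\ \le\ \min(Lf,Lg)\ =\ -\ln u.\label{lower}
\end{align}

We claim that, with positive probability, \eqref{upper} is strict at the point $V$. By \eqref{solution}, each of the relations $f\le g$ and $g\le f$ implies the other, so neither holds. Both functions equal $1$ for $x\le-\lambda$ and $0$ for $x>\lambda$. By continuity, there are therefore $y_1,y_2\in(-\lambda,\lambda)$ such that $u>f$ near $y_1$ and $u>g$ near $y_2$. For $x>a:=\max(-y_1,-y_2)$, both points lie in the domain of integration $(-x,\infty)$, so $Lu(x)>Lf(x)$ and $Lu(x)>Lg(x)$. As $a<\lambda$ and $v>0$ on $I_\lambda$, we have $\PP(V>a)>0$, which proves the claim.

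Combining the claim with \eqref{formulas} and \eqref{lower}, we obtain
\begin{align*}
1-v(\lambda)=\EE[-\ln v(V)]\ &<\ \EE[Lu(V)]\\
&=\ \EE(U+V)_+^d\\
&=\ \EE[Lv(U)]\ \le\ \EE[-\ln u(U)]=1-u(\lambda).
\end{align*}
This contradicts $v\le u$. (For $\lambda=\infty$ it reads $1<1$.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Propositions \ref{pr:exist} and \ref{pr:unique}, $f_\lambda$ is well defined for every finite $\lambda$. Proposition \ref{pr:limit} then yields a solution $f$ of \eqref{cavity}, and Proposition \ref{pr:unique} shows that there is no other. By Proposition \ref{pr:limit} again, every sequence $\lambda_n\to\infty$ has a subsequence along which both convergences in the theorem hold, with this same $f$. They therefore hold as $\lambda\to\infty$.
\end{proof}

\section{Small pseudo-dimensions $(0<d<1)$}\label{sec:small}

\begin{proposition}
Let $0<d<1$. Each of \eqref{cavity} and \eqref{truncated} has exactly one non-increasing solution, and the two convergences of Theorem \ref{th:main} hold for these solutions.
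\end{proposition}

\begin{proof}
Require $\lambda$-solutions to be non-increasing. Sections \ref{sec:limit} and \ref{sec:unique} use $d\ge1$ only through Proposition \ref{pr:exist} and Lemma \ref{lm:tail}, so it suffices to recover these two statements. We shall do so with $b(x)=\exp(-x_+^d/e^2)$. Write
\begin{equation}\label{shifted}
Lh(x)=\int_0^\infty d\,t^{d-1}h(t-x)\dd t.
\end{equation}
This formula shows that $T$ preserves the non-increasing functions. Also $|Th(x)-Th(x')|\le2|x-x'|^d$, because $2\delta^d$ is the $L^1$ distance between $d\,t^{d-1}\mathbf 1_{t>0}$ and its translate by $\delta>0$. So Schauder's theorem applies to $T$ on the continuous non-increasing functions $[-\lambda,\lambda]\to[0,1]$, which gives Proposition \ref{pr:exist}.

Now let $f$ be a $\lambda$-solution and $p:=f(0)$. We have $p>0$, since $p=0$ would give $Lf(0)=0$ and so $p=1$. For $x\ge0$ we have $Lf(x)\ge px^d$, so $f(x)\le e^{-px^d}$. A monotone function is continuous almost everywhere, so dominated convergence in \eqref{shifted} shows that $f$ is a $\lambda$-tail.

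It remains to show that $p\ge e^{-2}$. Let $Z,Z'$ be independent with tail $f$. Since $(Z+Z')_+$ vanishes unless $Z\ge0$ or $Z'\ge0$,
\[
\EE(Z+Z')_+^d\ \le\ 2\,\EE\left[(Z+Z')_+^d\,;\,Z\ge0\right].
\]
By \eqref{formulas}, this says that $\EE[-\ln f(Z);Z<0]\le\EE[-\ln f(Z);Z\ge0]$. The law of $f(Z)$ was found after \eqref{formulas}. The events $\{Z\ge0\}\subset\{f(Z)\le p\}$ both have probability $p$, so we obtain
\[
\int_p^1\ln\frac1w\dd w\ \le\ \int_0^p\ln\frac1w\dd w.
\]
The two sides add up to $1$, so the right-hand side is at least $1/2$. At $p=e^{-2}$ it equals $3e^{-2}<1/2$, and therefore $p>e^{-2}$.
\end{proof}

\end{document}
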